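\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mv}{\mathbb{V}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\tp}{\overset{{\rm P}}{\to}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the functional limit theorem for the nested occupancy scheme in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Gnedin and Iksanov proved a multivariate functional limit theorem for the occupancy counts in a hierarchy of boxes generated by repeated random splitting of a unit mass. We give a short proof based on monotonicity, first and second moments, and the continuous mapping theorem. The proof also weakens the hypotheses. The limit process only has to be continuous, rather than Gaussian and H\"older continuous, and a bound on the variance takes the place of a maximal inequality.
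\end{abstract}

\section{Introduction}

Let $n$ balls be placed independently in boxes $1,2,\ldots$, with box $k$ chosen with probability $p_k$. The systematic study of this model began with Karlin \cite{Karlin}; see \cite{GHP} for a survey. One speaks of a random environment when $(p_k)$ is replaced by a random sequence $(P_k)_{k\in\mn}$ of positive numbers with sum $1$, the balls being independent given this sequence. The standard example is the residual allocation model
\begin{equation}\label{stick}
P_k=U_1\cdots U_{k-1}(1-U_k),\quad k\in\mn,
\end{equation}
with independent identically distributed (iid) factors $U_i\in(0,1)$. The resulting occupancy scheme is the Bernoulli sieve, for which functional limit theorems were found in \cite{AIM}.

The nested scheme, studied by Bertoin \cite{Bertoin}, arises when the splitting is repeated inside every box. The boxes of level $j\geq0$ are labelled by the words $v\in\mv_j:=\mn^j$. Each word $v$ carries its own independent copy $(P^{(v)}_k)_{k\in\mn}$ of the \emph{fragmentation law} $(P_k)_{k\in\mn}$, with $P_k^{(\varnothing)}=P_k$, and the boxes have probabilities
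$$P(\varnothing)=1,\qquad P(vk)=P(v)P^{(v)}_k.$$
Given all these probabilities, the balls descend the hierarchy independently, and each visits box $v$ with probability $P(v)$. Writing $Z_n(v)$ for the number of the first $n$ balls that visit $v$, put
$$K_{n,j}(s):=\#\{v\in\mv_j: Z_n(v)\geq n^{1-s}\},\quad s\in[0,1].$$
Gnedin and Iksanov \cite[Theorem 2.1]{GI} obtained the joint functional limit of $K_{n,1},K_{n,2},\ldots$ as $n\to\infty$. Our purpose is to give a simple proof of their theorem. For levels that grow with $n$, which we do not consider, see \cite{Bertoin,BDI,IM}.

We keep the plan of \cite{GI}. Boxes with many balls are compared with boxes of large probability, and the fluctuations in the number of the latter are traced back to the first level. The second idea also appears in \cite{IK}, for iterated random walks. In \cite{GI} the first step uses estimates from the proof of Proposition 4.1 in \cite{AIM}. The second uses expansions of the means and maximal inequalities at every level, a strong law, Skorokhod representations, a covariance computation and two tightness arguments, one of which needs Rosenthal's inequality and the moments of the H\"older constant of a Gaussian process. We know of no other proof of the general theorem. Closely related limit theorems for shot noise and random convolutions are given in \cite{IR,IJ}, again under H\"older continuity. It is pointed out informally in \cite[Section 3]{IJ} that the later levels should be negligible because their contribution has small variance.

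Here each step is reduced to one elementary inequality. For the first, we show that with high probability \emph{no} box holds an atypical number of balls, if a large multiplicative error is tolerated. This traps $K_{n,j}$ between two slightly shifted copies of the counting function of the probabilities. For the second, we condition on the preceding level rather than on the first one, so that only the variance of a single splitting is involved. This decomposition is standard, and is used in \cite{IRS} to prove a strong law. We make the variance bound uniform by the classical device from the proof of the Glivenko--Cantelli theorem, with a grid that depends on the environment. What remains is a fixed linear image of the first level, so no tightness estimate is needed.

\section{Main result}

For a box $v$ let $T(v):=-\log P(v)$. For $j\in\mn$ and $t\in\mr$ define
$$N_j(t):=\#\{v\in\mv_j: T(v)\leq t\},\qquad V_j(t):=\me N_j(t),$$
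and abbreviate $N:=N_1$, $V:=V_1$. The probabilities within a level are positive and sum to $1$. Hence $N_j(t)\leq e^t$, and $N_j(t)=0$ for $t\leq0$. Sorting the boxes of level $j+1$ by their parents gives
\begin{equation}\label{branch}
N_{j+1}(t)=\sum_{v\in\mv_j}N^{(v)}(t-T(v)),
\end{equation}
where $N^{(v)}(t):=\#\{k: P_k^{(v)}\geq e^{-t}\}$. The processes $N^{(v)}$, $v\in\mv_j$, are iid copies of $N$, independent of $\mathcal F_j:=\sigma(T(v):v\in\mv_j)$.

The Skorokhod spaces $D:=D[0,\infty)$ and $D[0,1]$ carry the $J_1$-topology, and their powers carry the product topology. Given $c,\omega>0$, put
$$c_j:=\frac{(c\,\Gamma(\omega+1))^j}{\Gamma(\omega j+1)},\quad j\geq0,$$
and define linear maps on $D$ by $I_1f:=f$ and
$$I_jf(s):=\omega(j-1)\int_0^s f(s-y)\,y^{\omega(j-1)-1}\dd y,\quad s\geq0,\ j\geq2.$$

\begin{thm}\label{main}
Let $a,c,\omega>0$ and $\max(0,\omega-1)<\gamma<\omega$. Suppose that, as $t\to\infty$,
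\begin{itemize}
\item[\rm(i)] $V(t)=ct^\omega+o(t^\gamma)$;
\item[\rm(ii)] $\Var N(t)=o(t^{3\gamma})$;
\item[\rm(iii)] for some process $W$ with continuous paths,
$$\frac{N(t\,\cdot)-c(t\,\cdot)^\omega}{at^\gamma}~\Rightarrow~W\quad\text{in }D.$$
\end{itemize}
Then, as $n\to\infty$,
\begin{equation}\label{limit}
\bigg(\bigg(\frac{K_{n,j}(s)-c_j(s\log n)^{\omega j}}{ac_{j-1}(\log n)^{\gamma+\omega(j-1)}}\bigg)_{s\in[0,1]}\bigg)_{j\in\mn}~\Rightarrow~(I_jW)_{j\in\mn}\quad\text{in }D[0,1]^\mn.
\end{equation}
\end{thm}

\begin{rem}
Theorem \ref{main} contains Theorem 2.1 of \cite{GI}. The conclusion there is \eqref{limit}, with $I_jW$ denoted by $R_j^{(\omega)}$. The hypotheses there are (iii) with a centered, locally H\"older continuous Gaussian process $W$, together with
\begin{gather}
b_0+b_1t^{\omega-\varepsilon_1}\leq V(t)-ct^\omega\leq a_0+a_1t^{\omega-\varepsilon_2},\quad t\geq0,\label{old1}\\
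\me\sup_{x\in[0,t]}(N(x)-V(x))^2=O(t^{2\gamma}),\quad t\to\infty,\label{old2}
\end{gather}
where $a_0,a_1,b_0,b_1$ are constants, $0<\varepsilon_1,\varepsilon_2\leq\omega$ and $\omega-\min(1,\varepsilon_1,\varepsilon_2)<\gamma<\omega$. These restrictions give $\gamma>\omega-1$ and $\gamma>\omega-\varepsilon_i\geq0$ for $i=1,2$. So $\gamma$ lies in our range, \eqref{old1} implies (i), and \eqref{old2} implies (ii).
\end{rem}

\section{Proof of Theorem \ref{main}}

\subsection{Auxiliary results}

We need three textbook facts on weak convergence, see \cite{Billingsley}.
\begin{itemize}
\item Convergence in $D$ to a continuous function is the same as locally uniform convergence.
\item Weak convergence is preserved by a measurable map which is continuous almost everywhere with respect to the limit law (the continuous mapping theorem).
\item Weak convergence in $D^\mn$ or $D[0,1]^\mn$ is preserved if each coordinate is changed by a term that tends to zero in probability, uniformly on compact intervals (Slutsky's lemma).
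\end{itemize}

Functions on $[0,\infty)$ are extended by zero to negative arguments. For locally bounded measurable $f$ and nonnegative, nondecreasing, right-continuous $g$ write
$$\|f\|_t:=\sup_{x\in[0,t]}|f(x)|,\qquad (f*g)(x):=\int_{[0,x]}f(x-y)\dd g(y),$$
so that
\begin{equation}\label{young}
\|f*g\|_t\leq\|f\|_t\,g(t).
\end{equation}
On functions of the second kind, $*$ is the convolution of the corresponding measures, and is therefore commutative and associative. Put $H_j(x):=c_jx^{\omega j}$ for $x\geq0$, and $H(x):=H_1(x)=cx^\omega$. Then $H_0=\ind_{[0,\infty)}$ is the unit for $*$, and Euler's beta integral gives $H_j*H=H_{j+1}$.

Taking expectations in \eqref{branch} yields $V_{j+1}=V*V_j$. By \eqref{young} and (i), there are constants $C_j$ such that
\begin{equation}\label{poly}
V_j(t)\leq V(t)^j\leq C_j(1+t)^{\omega j},\quad t\geq0.
\end{equation}
Nothing more will be needed about $V_j$ for $j\geq2$.

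The next statement, proved in Section \ref{sec:grid}, reduces every level to the first one.

\begin{prop}\label{first}
Under {\rm(i)} and {\rm(ii)}, for every $j\in\mn$,
$$\me\|N_j-N*H_{j-1}\|_t=o(t^{\gamma+\omega(j-1)}),\quad t\to\infty.$$
\end{prop}

To state its consequences, set
$$d_j(t):=ac_{j-1}t^{\gamma+\omega(j-1)},\qquad Q_{j,t}(s):=\frac{N_j(ts)-H_j(ts)}{d_j(t)},\quad s\geq0.$$

\begin{cor}\label{env}
Under {\rm(i)--(iii)}, as $t\to\infty$,
\begin{equation}\label{fltN}
(Q_{j,t})_{j\in\mn}~\Rightarrow~(I_jW)_{j\in\mn}\quad\text{in }D^\mn.
\end{equation}
Moreover, if $j\in\mn$ and $0\leq h=h(t)=O(\log t)$, then
\begin{equation}\label{incr}
\sup_{x\in[0,t]}\frac{N_j(x+h)-N_j(x-h)}{d_j(t)}~\tp~0.
\end{equation}
\end{cor}

\begin{proof}
A change of variable shows that $((N-H)*H_{j-1})(ts)=d_j(t)\,I_jQ_{1,t}(s)$. Since $H*H_{j-1}=H_j$, it follows that
$$Q_{j,t}(s)-I_jQ_{1,t}(s)=\frac{(N_j-N*H_{j-1})(ts)}{d_j(t)}.$$
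By Proposition \ref{first}, this tends to zero in probability, uniformly on compact intervals. The linear map $I_j:D\to D$ is measurable, sends continuous functions to continuous functions, and satisfies $\|I_jf\|_r\leq r^{\omega(j-1)}\|f\|_r$ for $r>0$. Hence it is continuous at every continuous $f$. Condition (iii) says that $Q_{1,t}\Rightarrow W$. The continuous mapping theorem, applied to $f\mapsto(I_jf)_{j\in\mn}$, and Slutsky's lemma now give \eqref{fltN}.

Let $w(f,\delta):=\sup\{|f(u)-f(u')|:u,u'\in[0,2],\ |u-u'|\leq\delta\}$. When $2h\leq t$, the supremum in \eqref{incr} is at most
$$\sup_{y\in[0,t]}\frac{N_j(y+2h)-N_j(y)}{d_j(t)}\leq w(Q_{j,t},2h/t)+\sup_{y\in[0,t]}\frac{H_j(y+2h)-H_j(y)}{d_j(t)}.$$
For fixed $\delta>0$, by \eqref{fltN}, $w(Q_{j,t},\delta)$ converges in distribution to $w(I_jW,\delta)$, which tends to zero a.s.\ as $\delta\to0$. As $h/t\to0$, we get $w(Q_{j,t},2h/t)\tp0$. The last numerator is $O(h^{\omega j})$ if $\omega j\leq1$ and $O(ht^{\omega j-1})$ if $\omega j>1$, uniformly in $y\in[0,t]$. Both bounds are $o(d_j(t))$, because $\gamma>\max(0,\omega-1)$.
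\end{proof}

\subsection{Comparing the two counts of boxes}

Consider first $n$ balls thrown into boxes with nonrandom positive probabilities $(p_k)$. Let $Z_k$ be the number of balls in box $k$, and put
$$\bar K_n(s):=\#\{k:Z_k\geq n^{1-s}\},\qquad \bar\rho(x):=\#\{k:p_k\geq1/x\}.$$

\begin{prop}\label{sandwich}
Let $\lambda\geq2$. Outside an event of probability at most $5\lambda^{-1}\int_0^1\bar\rho(\lambda n/u)\dd u$,
\begin{equation}\label{trap}
\bar\rho(n^s/\lambda)\leq\bar K_n(s)\leq\bar\rho(\lambda n^s)\quad\text{for all }s\in[0,1].
\end{equation}
\end{prop}

\begin{proof}
Call box $k$ \emph{overfull} if $Z_k>\lambda np_k$, and \emph{underfull} if $np_k\geq\lambda$ and $Z_k<np_k/\lambda$. Suppose that there is no box of either kind, and let $s\in[0,1]$. If $p_k\geq\lambda n^{-s}$, then $np_k\geq\lambda$, so $Z_k\geq np_k/\lambda\geq n^{1-s}$. If $Z_k\geq n^{1-s}$, then $p_k\geq Z_k/(\lambda n)\geq1/(\lambda n^s)$. Thus \eqref{trap} holds.

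The variable $Z_k$ is binomial with parameters $n$ and $p_k$. An overfull box has $Z_k\geq\max(1,\lambda np_k)$, which by Markov's inequality has probability at most $\lambda^{-1}\min(1,\lambda np_k)$. An underfull box has $np_k\geq\lambda$ and $|Z_k-np_k|>np_k/2$, which by Chebyshev's inequality has probability at most $4/(np_k)\leq4\lambda^{-1}=4\lambda^{-1}\min(1,\lambda np_k)$. It remains to sum over $k$, using
$$\sum_k\min(1,\lambda np_k)=\sum_k\int_0^1\ind_{\{u\leq\lambda np_k\}}\dd u=\int_0^1\bar\rho(\lambda n/u)\dd u.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $j\in\mn$. For large $n$ put $t:=\log n$, $\lambda:=t^{\omega j+1}$ and $h:=\log\lambda$. Apply Proposition \ref{sandwich} to the boxes of level $j$, conditionally on the environment, so that $\bar\rho(x)=N_j(\log x)$. After averaging over the environment, we find that
$$N_j(ts-h)\leq K_{n,j}(s)\leq N_j(ts+h)\quad\text{for all }s\in[0,1]$$
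outside an event whose probability, by \eqref{poly}, is at most
$$\frac5\lambda\int_0^\infty V_j(t+h+y)e^{-y}\dd y\leq\frac{5C_j(1+t+h)^{\omega j}}{t^{\omega j+1}}\int_0^\infty(1+y)^{\omega j}e^{-y}\dd y=O(1/t).$$
The value $N_j(ts)$ lies between the same two bounds. Hence \eqref{incr} gives
$$\sup_{s\in[0,1]}\bigg|\frac{K_{n,j}(s)-H_j(ts)}{d_j(t)}-Q_{j,t}(s)\bigg|~\tp~0,\quad n\to\infty.$$
The limit in \eqref{fltN} has continuous coordinates, so \eqref{fltN} also holds in $D[0,1]^\mn$. Now \eqref{limit} follows from Slutsky's lemma.
\end{proof}

\subsection{Proof of Proposition \ref{first}}\label{sec:grid}

It suffices to show that, for every $j\in\mn$,
\begin{equation}\label{step}
\me\|N_{j+1}-N_j*H\|_t=o(t^{\gamma+\omega j}),\quad t\to\infty.
\end{equation}
Indeed, $N_1-N*H_0=0$, and \eqref{young} together with $H_j=H_{j-1}*H$ gives
$$\|N_{j+1}-N*H_j\|_t\leq\|N_{j+1}-N_j*H\|_t+ct^\omega\|N_j-N*H_{j-1}\|_t,$$
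so the proposition follows from \eqref{step} by induction.

The mean and variance of $N(x)$ are locally bounded in $x$, because $N(x)\leq e^x$. Since $\gamma>0$, conditions (i) and (ii) therefore imply
\begin{equation}\label{unif}
\|V-H\|_t=o(t^\gamma),\qquad \kappa(t):=\sup_{x\in[0,t]}\Var N(x)=o(t^{3\gamma}).
\end{equation}

Fix $j\in\mn$, and put $G:=N_j*H$ and $\Delta:=N_{j+1}-G$. The sum $G(x)=\sum_{v\in\mv_j}H(x-T(v))$ has at most $N_j(t)$ nonzero terms on $[0,t]$. Thus $G$ is continuous, nondecreasing and $\mathcal F_j$-measurable, with $G(0)=0$ and $G(t)\leq ct^\omega N_j(t)$. By \eqref{branch},
\begin{equation}\label{split}
\Delta=X+(V-H)*N_j,\quad\text{where}\quad X(x):=\sum_{v\in\mv_j}(N^{(v)}-V)(x-T(v)).
\end{equation}

For $m\in\mn$, cut $[0,t]$ into $m$ intervals over each of which $G$ increases by $G(t)/m$. That is, take the $\mathcal F_j$-measurable points
$$x_i:=\min\{x\geq0:G(x)=iG(t)/m\},\quad 0\leq i<m,\qquad x_m:=t.$$
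Both $N_{j+1}$ and $G$ are nondecreasing, so
$$\Delta(x_{i-1})-G(t)/m\leq\Delta(x)\leq\Delta(x_i)+G(t)/m\quad\text{for }x\in[x_{i-1},x_i].$$
Using \eqref{split}, \eqref{young} and $X(x_0)=X(0)=0$, we obtain
$$\|\Delta\|_t\leq\max_{0\leq i\leq m}|\Delta(x_i)|+\frac{G(t)}m\leq\Big(\sum_{i=1}^mX(x_i)^2\Big)^{1/2}+N_j(t)\Big(\|V-H\|_t+\frac{ct^\omega}m\Big).$$
Given $\mathcal F_j$, the point $x_i$ is fixed and $X(x_i)$ is a sum of at most $N_j(t)$ independent centered variables, each of variance at most $\kappa(t)$. Hence $\me X(x_i)^2\leq V_j(t)\kappa(t)$, and Jensen's inequality yields
\begin{equation}\label{key}
\me\|\Delta\|_t\leq\big(mV_j(t)\kappa(t)\big)^{1/2}+V_j(t)\Big(\|V-H\|_t+\frac{ct^\omega}m\Big).
\end{equation}

Fix $\varepsilon>0$ and choose $m:=\lceil t^{\omega-\gamma}/\varepsilon\rceil$. By \eqref{poly} and \eqref{unif}, the first term on the right of \eqref{key} is $o(t^{\gamma+\omega(j+1)/2})$, which is $o(t^{\gamma+\omega j})$ because $j\geq1$. The second term is at most $(C_jc\,\varepsilon+o(1))t^{\gamma+\omega j}$. Since $\varepsilon$ is arbitrary, \eqref{step} follows. This proves Proposition \ref{first}, and with it Theorem \ref{main}. \qed

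\section{The case of stick-breaking with iid factors}

This section is not part of the proof. It illustrates that (ii) is easier to check than \eqref{old2}. For the model \eqref{stick} put $\xi_k:=-\log U_k$ and $\eta_k:=-\log(1-U_k)$. The bound \eqref{old2} was verified in \cite[Lemma 4.2]{GI} when $\me\eta_1<\infty$, and by chaining in \cite{IRS} when $\eta_1$ has a finite moment of some positive order. The following statement is Theorem 4.1 of \cite{GI} if $\me\eta_1<\infty$. Its counterpart for the processes $N_j$ is in \cite{IRS}.

\begin{cor}
Suppose that $\sigma^2:=\Var\xi_1\in(0,\infty)$ and $\me\eta_1^{1/2}<\infty$, and let $\mu:=\me\xi_1$. Then \eqref{limit} holds with $\omega=1$, $\gamma=1/2$, $c=\mu^{-1}$, $a=\sigma\mu^{-3/2}$ and $W$ a standard Brownian motion.
\end{cor}

\begin{proof}
Let $F$ be the distribution function of $\eta_1$. Put $S_k:=\xi_1+\dots+\xi_k$ and $\nu(t):=\#\{k\geq0:S_k\leq t\}$. Renewal theory gives $\me\nu(t)=t/\mu+O(1)$ and $\Var\nu(t)=O(t)$ as $t\to\infty$, see \cite{Gut}. Write
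$$N(t)=\sum_{k\geq0}\big(\ind_{\{S_k+\eta_{k+1}\leq t\}}-F(t-S_k)\big)+(\nu*F)(t).$$
The terms of the series are martingale differences bounded in absolute value by $\ind_{\{S_k\leq t\}}$. So its sum has mean zero and variance at most $\me\nu(t)$. By Jensen's inequality, $\Var(\nu*F)(t)\leq\sup_{x\leq t}\Var\nu(x)$. Thus $\Var N(t)=O(t)$, which gives (ii).

Taking expectations, $V(t)=A(t)+O(1)$, where $A(t):=\mu^{-1}\int_0^tF(y)\dd y$. By dominated convergence, $t-\mu A(t)=\me\min(\eta_1,t)=o(t^{1/2})$, which gives (i). Finally, Theorem 3.2 of \cite{AIM} states that $(N(t\,\cdot)-A(t\,\cdot))/(\sigma^2\mu^{-3}t)^{1/2}$ converges weakly in $D$ to a standard Brownian motion whenever $\sigma^2\in(0,\infty)$ and $\eta_1$ has a finite moment of some positive order. Together with the estimate for $A$, this gives (iii).
\end{proof}

\end{document}
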